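# Polynomial-cost reconstruction of energy-level degeneracies and thermodynamic properties of frustrated spin systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Single-ancilla measurements of the partition function determine energy-level degeneracies by a discrete Fourier transform, but exponentially many shots are needed near the ground state. We remove this cost for Ising antiferromagnets on line graphs of bounded degree, including the kagome, hyperkagome, checkerboard and pyrochlore lattices. In any fixed commensurate field, every degeneracy from the ground state to the mean energy can be estimated to relative error $\varepsilon$ in time polynomial in $1/\varepsilon$ and the number of spins $N$. For corner-sharing triangles in zero field, each such level has probability at least of order $N^{-1/2}$ at a suitable temperature. With a thermal register, the ancilla circuit then resolves all of them in $O(N^2\varepsilon^{-2}\log N)$ shots. The results are analytical, and the general algorithm is classical.

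## 1 Introduction

The degeneracies $g(E)$ of a spin system fix its partition function

$$Z(\beta)=\sum_E g(E)e^{-\beta E}$$

at all temperatures at once. For frustrated magnets they are usually computed by Wang–Landau sampling [1–3], for which no polynomial running time has been established on these lattices. Pfaffian methods give them exactly in zero field on planar and toroidal lattices [4], but extend neither to a field nor to three dimensions.

Quantum protocols approach the problem through time evolution. Tkachuk and Samar [5], building on Ref. [6], measure $Z(it)$ with one ancilla and invert a finite Fourier series on a known energy grid. With $S$ shots they obtain $g(E)/2^N$ to additive error $\sqrt{2/S}$, and they note that weak levels obstruct polynomial scaling. Quantum counting for general Hamiltonians also has exponential cost [7,8]. A recent classical algorithm is subexponential, but counts states in widened energy windows [9].

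The closest rigorous results concern line graphs. Dyer, Heinrich, Jerrum and Müller approximate the antiferromagnetic partition function on them in polynomial time [10], and Bencs, Csikvári and Regts give a deterministic algorithm [11]. An approximation to $Z(\beta)$, however, says little about its individual coefficients. Harris and Kolmogorov recover a coefficient from thermal samples if the level is visible at some temperature, as holds for log-concave counts [12]. Frustrated spectra need not be log-concave: the six-spin cluster of Ref. [5] has degeneracies $26,16,20,0,2$. Local limit theorems have been used to count matchings and independent sets of a given size, away from the maximum size [13]. To our knowledge, no polynomial-time algorithm was known for the excited-level degeneracies of the lattices below in a field or in three dimensions.

Let $G=(V,\mathcal E)$ be a simple graph with degrees $1\le d_v\le d$ and no isolated edge. Place a spin $\sigma_e=\pm1$ on each of its $N$ edges, and let $\mathcal E_v$ be the set of spins at $v$. We study

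$$H=\sum_{v}J_v\sum_{\{e,f\}\subset\mathcal E_v}\sigma_e\sigma_f-\sum_{e=uv}(h_u+h_v)\sigma_e, \tag{1}$$

with integers $1\le J_v\le B$ and $|h_v|\le B$. After a choice of energy unit, this includes every uniform field $h$ with rational $h/J$. The honeycomb, hyperoctagon, square and diamond graphs give the kagome, hyperkagome, checkerboard and pyrochlore lattices, respectively.

Throughout, $d$ and $B$ are fixed, and constants depend only on them. The mean energy at $\beta=0$ is zero, and $E_0$ denotes the ground-state energy.

### 1.1 Main contributions

1. **All degeneracies up to the mean energy (Theorem 1).** Given the model (1), an integer $E\le0$ and $\varepsilon,\delta\in(0,1)$, a randomized classical algorithm returns $\hat g$ such that
$$|\hat g-g(E)|\le\varepsilon g(E)$$
with probability at least $1-\delta$. Its running time is polynomial in $N$, $1/\varepsilon$ and $\log(1/\delta)$. If $g(E)>0$, the uniform distribution on that level can also be sampled to total variation error $\varepsilon$ in polynomial time.

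2. **A quadratic shot budget (Theorem 2).** Let $G$ be any cubic graph, with $J_v=1$ and $h_v=0$. Every occupied level $E\le0$ has Gibbs probability at least $c/\sqrt N$ at a temperature that can be found in polynomial time. Here $c>0$ is an absolute constant, and the order $N^{-1/2}$ is optimal. With polynomial classical assistance, the circuit of Ref. [5] gives all these degeneracies to relative error $\varepsilon$, with probability $1-\delta$, from $O(N^2\varepsilon^{-2}\log(N/\delta))$ shots.

3. **Thermodynamics with controlled error.** One polynomial-time reconstruction gives $Z(\beta)$ to relative error $O(\varepsilon)$ and the heat capacity $C$ to error $O(\varepsilon)(1+C)$, simultaneously for all $\beta\ge0$.

Section 2 extends the ancilla protocol to complex temperature. Section 3 shows that a narrow window below any target energy can be made visible. Section 4 treats the zero-field triangular networks, and Sec. 5 treats the general model. Section 6 discusses the limitations.

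## 2 Partition Function with Complex Temperature and Ancilla-Qubit Representation

The energies of (1) are integers in $[-K,K]$, where $K=(d+1)BN$. Following Ref. [5], put $Q=2K+1$ and $t_m=2\pi m/Q$ for $|m|\le K$. Prepare the ancilla in $|+\rangle$ and apply $\exp(-it\sigma_0^zH/2)$.

A register in the basis state $\sigma$ gives $\langle\sigma_0^x\rangle=\cos tH(\sigma)$ and $\langle\sigma_0^y\rangle=\sin tH(\sigma)$. We draw this state afresh for each shot from the Gibbs distribution $P_\beta(\sigma)=e^{-\beta H(\sigma)}/Z(\beta)$. Then

$$\langle\sigma_0^x\rangle-i\langle\sigma_0^y\rangle=\frac{Z(\beta+it)}{Z(\beta)},$$

and Fourier inversion gives

$$p_\beta(E):=\frac{g(E)e^{-\beta E}}{Z(\beta)}=\frac1Q\sum_m\Big[\langle\sigma_0^x(t_m)\rangle\cos Et_m+\langle\sigma_0^y(t_m)\rangle\sin Et_m\Big]. \tag{2}$$

The original protocol has the statistics of the case $\beta=0$. Recovering $g(E)$ from $p_\beta(E)$ is histogram reweighting [14].

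With $M$ shots per setting and $S=2QM$, Hoeffding's inequality gives

$$\Pr\big(|\hat p-p_\beta(E)|>u\big)\le2e^{-Su^2/4}. \tag{3}$$

Conversely, Parseval's identity shows that the variance of $\hat p$ is at least $(2/S)\big(1-\sum_{E'}p_\beta(E')^2\big)$. Unless one level carries nearly all the weight, relative accuracy therefore costs of order $p_\beta(E)^{-2}$ shots.

This cost is exponential at $\beta=0$. A periodic kagome cluster contains $N/3$ disjoint triangles, and none has three equal spins in a zero-field ground state. Hence $p_0(E_0)\le(3/4)^{N/3}$, and of order $(4/3)^{2N/3}$ shots or more are required. A positive $\beta$ helps only if the particular level being sought becomes visible, which is what we must prove.

## 3 Matching representation and choice of temperature

Let $k_v$ be the number of up spins at $v$. We call $k=(k_v)$ the occupation vector, and write $\nu(k)$ for the number of configurations having it. The energy depends only on $k$:

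$$H=\Phi(k)=\Phi(0)+\sum_v\phi_v(k_v),\qquad \phi_v(j)=4J_v\binom j2-2\big[J_v(d_v-1)+h_v\big]j. \tag{4}$$

Put $\Lambda=4(d+1)B$. Changing one $k_v$ by one within $[0,d_v]$ changes $\Phi$ by at most $\Lambda/2$. In particular, a spin flip changes it by at most $\Lambda$.

### 3.1 Spin configurations as matchings

We use a weighted form of Tutte's construction [15]. Replace each edge $e=uv$ by two adjacent nodes $(e,u)$ and $(e,v)$, called *ports*. Give each vertex $v$ a set of $L\ge d$ further nodes, called *slots*, each adjacent to all ports at $v$.

A matching is *admissible* if it covers every port. It represents the configuration in which $\sigma_e=-1$ exactly when the two ports of $e$ are matched together. Thus it covers $k_v$ slots at $v$.

Laguerre's theorem [16] states that multiplying the coefficients $a_j$ of a real-rooted polynomial by $q^{j^2}$, with $0<q\le1$, preserves real-rootedness. Apply it to $(1+z/L)^L$ and rescale $z$. For $\beta\ge0$ this gives

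$$\sum_{j=0}^L\binom LjL^{-j}e^{-\beta\phi_v(j)}z^j=\prod_{i=1}^L(1+\lambda_{v,i}z),\qquad\lambda_{v,i}>0 .$$

Real-rootedness of such polynomials is also the starting point of Ref. [11].

Give each admissible matching the product of the weights $\lambda_{v,i}$ of its covered slots. With $e_j$ the elementary symmetric polynomial, the matchings representing $\sigma$ have total weight

$$\prod_vk_v!\,e_{k_v}(\lambda_v)=e^{-\beta[H(\sigma)-\Phi(0)]}\prod_v\prod_{j<k_v}\Big(1-\frac jL\Big). \tag{5}$$

The last product lies between $1-dN/L$ and $1$. The induced distribution of spins therefore tends to $P_\beta$ as $L\to\infty$.

**Lemma 1.** *Let $e^{-\beta}\le1$ be rational and $0<\eta<1$. In time polynomial in $N$, $1/\eta$ and the bit length of $e^{-\beta}$, one can estimate $Z(\beta)$ and any $\nu(k)$ to relative error $\eta$, with high probability. One can also sample $P_\beta$, or a uniform configuration with given $k$, to total variation error $\eta$.*

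For fixed $\beta$, the statements about $Z$ and $P_\beta$ are contained in Ref. [10]. We need $\beta$ to grow with $N$.

*Proof.* We use the following known result. The total weight of the perfect matchings of a graph with non-negative rational weights can be estimated to relative error $\eta$, with failure probability $\delta$, in time polynomial in the input length, $1/\eta$ and $\log(1/\delta)$.

For bipartite graphs this is the theorem of Jerrum, Sinclair and Vigoda [17]. For general unweighted graphs it is the theorem of Ref. [18], reproved in Ref. [19]. An edge of integer weight $w$ is simulated by an acyclic network of size $O(1+\log w)$ with $w$ paths between its ends, each internal node being split into an adjacent pair. Approximate sampling follows by self-reducibility [20].

For $\nu(k)$, keep only $k_v$ unweighted slots at $v$. The resulting graph has $\nu(k)\prod_vk_v!$ perfect matchings, with equally many for each configuration.

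For $Z$ and $P_\beta$, take $L$ of order $dN/\eta$. Approximate the $\lambda_{v,i}$ to relative error $O(\eta/N)$ by polynomial-time root finding, and put these weights on the port–slot edges. For each number $n_\uparrow$ of up spins, add $L|V|-2n_\uparrow$ dummy nodes adjacent to all slots. The perfect matchings are then the admissible matchings with $n_\uparrow$ up spins, each counted $(L|V|-2n_\uparrow)!$ times. Summing over $n_\uparrow$ and using (5) proves the claim. ∎

If $G$ is bipartite, use separate dummy nodes for its two sides. All auxiliary graphs are then bipartite, so Ref. [17] alone suffices for the usual periodic clusters of the four lattices above.

### 3.2 Weight of a narrow energy window

**Lemma 2.** *For every $\beta\ge0$ and every $E$,*

$$P_\beta(E-\Lambda<H\le E)\ \ge\ \frac{P_\beta(H\le E)\,P_\beta(H>E)}{2\sqrt N}. \tag{6}$$

*Here $\Lambda$ may be replaced by any bound on the energy change caused by two unit changes of the occupation numbers.*

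*Proof.* We exchange alternating paths between two matchings, as in Ref. [21]. Draw admissible matchings $\mathcal M,\mathcal M'$ independently according to their weights. Their symmetric difference consists of cycles and of paths ending at slots. There are $s\le2N$ paths, since the two matchings together use at most $4N$ slots.

Exchanging a component between $\mathcal M$ and $\mathcal M'$ preserves the product of their weights. A cycle exchange leaves both occupation vectors unchanged. A path exchange makes two unit changes in each.

Condition on the multiset union of the matchings and on the assignment of its cycles. The assignment of the paths is then uniform on $\{0,1\}^s$. Let $\mathcal A$ be the set of assignments with $H(\mathcal M)\le E$, and let $a$ be its measure. Exchanging all paths interchanges the two energies. The conditional probability of $H(\mathcal M)\le E<H(\mathcal M')$ is therefore at most $\min(a,1-a)$.

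Talagrand's inequality [22] states that $\mathbb E\sqrt{h_{\mathcal A}}\ge\sqrt2\,a(1-a)$. Here $h_{\mathcal A}$ counts the neighbours outside $\mathcal A$ of a point in $\mathcal A$, and vanishes outside $\mathcal A$. Since $h_{\mathcal A}\le2N$, the points with $h_{\mathcal A}>0$ have measure at least $\min(a,1-a)/(2\sqrt N)$.

At each such point, $E-\Lambda<H(\mathcal M)\le E$. Average over the conditioning and let $L\to\infty$. ∎

### 3.3 Balanced temperatures

Call $\beta\ge0$ *balanced* for $E$ if

$$P_\beta(H\le E)\ge\tfrac13,\qquad P_\beta(H>E)\ge\tfrac1{500}. \tag{7}$$

By Lemma 2, a balanced temperature satisfies

$$P_\beta(E-\Lambda<H\le E)\ge\frac1{3000\sqrt N}. \tag{8}$$

We now find one whenever $E_0\le E\le0$.

At $\beta=0$, the energy is a nonzero polynomial of degree two in independent signs, with mean zero. Bonami's inequality [23] gives $\langle H^4\rangle\le81\langle H^2\rangle^2$. The Cauchy–Schwarz and Hölder inequalities then give

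$$P_0(H>0)\ge\frac{\langle|H|\rangle^2}{4\langle H^2\rangle}\ge\frac{\langle H^2\rangle^2}{4\langle H^4\rangle}\ge\frac1{324}.$$

Consider the grid $e^{-\beta_j}=(1-1/(4K))^j$, with $0\le j\le4KN$. Its last point has $\beta\ge N$, where the ground level has probability at least $1/2$. Let $j$ be the first index with $P_{\beta_j}(H\le E)\ge1/2$.

If $j=0$, then $P_{\beta_j}(H>E)\ge1/324$ by the preceding bound. Otherwise, the grid spacing is at most $1/(2K)$, so one step reduces any probability by at most a factor $e$. Hence $P_{\beta_j}(H>E)\ge1/(2e)$.

Using Lemma 1, estimate both probabilities to within $1/4000$ at every grid point. Accept a point if the estimates are at least $0.4$ and $1/400$, respectively. With high probability, some point is accepted and every accepted point satisfies (7). If $E<E_0$, none is accepted.

## 4 Reconstruction on Kagome and Hyperkagome Lattices in Zero Field

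Let $G$ be cubic, with $J_v=1$ and $h_v=0$. Its $T=2N/3$ vertices correspond to triangles of spins. Call a vertex *excited* if its three spins are equal, and let $X$ count the excited vertices. Then $H=4X-T$.

Write $g_r$ and $p_r$ for the degeneracy and probability of the level $X=r$, and put $x=e^{-4\beta}$. Fix an occupied level with $r\le T/4$ and a balanced $\beta$. Two unit changes of occupation numbers change $X$ by at most two, so Lemma 2 gives

$$p_{r-1}+p_r\ge\frac1{3000\sqrt N}. \tag{9}$$

For $r=0$ this is already the desired bound. For $r\ge1$ we show that $p_r$ is at least a constant times $p_{r-1}$.

### 4.1 Creating one excited triangle

Take a configuration with $X=r-1$. At most $3(r-1)/2$ vertices have two or more excited neighbours. Hence at least

$$T-\tfrac52(r-1)\ge\tfrac38T$$

vertices are unexcited and have at most one excited neighbour.

At such a vertex $u$, label the minority spin $0$ and the other spins $1,2$. Let $y_i\in\{-1,0,1\}$ be the change in $X$ at the far endpoint of spin $i$ when that spin is flipped. The three far endpoints are distinct, and at most one $y_i$ equals $-1$. One of the following moves raises $X$ by exactly one:

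- If $y_0=0$, flip spin $0$.
- If $y_1=1$ or $y_2=1$, flip the corresponding spin.
- If $y_1=y_2=0$, flip spins $1$ and $2$.
- Otherwise, after relabelling, $(y_0,y_1,y_2)=(1,0,-1)$. Flip spins $0$ and $1$.

In the resulting configuration, $u$ or one of its neighbours is excited. There are thus at most $4r$ choices of $u$ and seven choices of flipped spins for reversing the move. Double counting gives

$$28r\,g_r\ge\frac{3T}8\,g_{r-1},\qquad\text{so}\qquad p_r\ge\frac{3Tx}{224r}\,p_{r-1}. \tag{10}$$

### 4.2 Density of excited triangles

Up to normalization, a vertex $w$ has Boltzmann factor $x$ if it is excited and $1$ otherwise. This factor equals

$$x+\frac{1-x}2\sum_{\{e,f\}\subset\mathcal E_w}\mathbf 1[\sigma_e\ne\sigma_f],$$

a pairing expansion of the type introduced in Ref. [24]. Omit the factor at one vertex $v$ and expand all the others. Each term has a non-negative coefficient and imposes constraints $\sigma_e\ne\sigma_f$ along disjoint paths and cycles of spins.

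Each spin at $v$ occurs in at most one constraint, so these three spins cannot all lie in one component. Components can be flipped independently. Consequently, $v$ is excited in at most half of the solutions of each term.

Restoring the factor at $v$ shows that $v$ is excited with probability at most $x$. Thus $\langle X\rangle\le xT$. On the other hand, (7) implies $\langle X\rangle\ge r/500$. Equation (10) now gives $p_r\ge(3/112000)\,p_{r-1}$, and (9) yields

$$p_r\ge\frac c{\sqrt N} \tag{11}$$

with an absolute constant $c>0$. We have not optimized it.

### 4.3 Measurement budget

For each level, find a balanced $\beta$ and estimate $Z(\beta)$ to relative error $\varepsilon/4$. Draw the register states with total variation error at most $\varepsilon c/(8\sqrt N)$, which bounds the bias of $\hat p_r$.

By (3) and (11), $O(N\varepsilon^{-2}\log(N/\delta))$ shots give $p_r$ to relative error $\varepsilon/4$, with failure probability $O(\delta/N)$. Equation (2) then gives $g_r$. There are at most $N/6+1$ levels, so the total budget is

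$$S_{\rm tot}=O\big(N^2\varepsilon^{-2}\log(N/\delta)\big). \tag{12}$$

The entangling gates are those of Ref. [5]. The quadratic scaling estimated there for weights of order $1/Q$ thus holds, up to a logarithm, for all levels down to the ground state.

Finally, the order in (11) cannot be improved. Jensen's inequality gives $Z(\beta)\ge2^N$, so the level $E=0$ is at least as probable at $\beta=0$ as at any other temperature. Choose $\Omega(N)$ mutually uncoupled spins with disjoint sets of neighbours. At $\beta=0$, their local fields are independently nonzero with probability $5/8$. Conditioning on all other spins and applying the Littlewood–Offord bound [25] gives $P_0(H=0)=O(N^{-1/2})$. This completes the proof of Theorem 2.

## 5 Reconstruction of energy-level degeneracies and thermodynamic properties in a field

For the general model, a balanced $\beta$ may grow polynomially with $N$. Local moves between neighbouring levels can then cost an exponentially small Boltzmann factor, and the argument of Sec. 4 no longer applies.

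We show instead that every occupation vector on the target level is close to vectors with enough thermal weight. This requires an exact way to adjust the energy.

### 5.1 Raising the energy to a prescribed level

**Lemma 3.** *There is a constant $A$ such that, for every $A'$, there are $R'$ and $N_0$ depending only on $d,B,A'$ with the following property. Suppose that $N\ge N_0$, that $E\le0$ is occupied, and that $E-A'\le H(\tau)\le E-A$. Then flipping at most $R'$ spins of $\tau$ gives energy exactly $E$.*

*Proof.* We first find many moves that raise the energy. Form a family containing $\mathcal E_u\cup\mathcal E_v$ once for every edge $uv$, and $\mathcal E_v$ with multiplicity $d-d_v$. Each spin $e=uv$ belongs to

$$(d_u+d_v-1)+(d-d_u)+(d-d_v)=2d-1$$

members. Each coupled pair is contained in some number $\theta$ of members, with $d\le\theta\le2d-1$.

For each member, consider the move that sets all its spins to a common, uniformly random sign. Sum the expected energy changes over the family. A field term contributes $-(2d-1)$ times its value. A coupling $J\tau_e\tau_f$ contributes

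$$\theta J-(4d-2-\theta)J\tau_e\tau_f\ \ge\ -(2d-1)J\tau_e\tau_f+J .$$

There are at least $N/2$ couplings and $H(\tau)\le0$, so the sum is at least $N/2$.

A move changes the energy by at most $\Gamma=2d\Lambda$. At least $N/(2\Gamma)$ members therefore admit a move with positive increment. Each member overlaps or is coupled to boundedly many others. Hence there are an integer $1\le\gamma\le\Gamma$ and $\Omega(N)$ moves, on disjoint and mutually uncoupled sets, that each raise the energy by exactly $\gamma$.

Next we correct the residue modulo $\gamma$. Let $F$ be a smallest set of spins whose reversal makes the energy congruent to $E$. Such a set exists because $E$ is occupied.

Each spin is coupled to at most $2d-2$ others. If $|F|\ge(2d-1)\gamma$, then $F$ contains $\gamma$ mutually uncoupled spins. Undoing their flips changes the energy additively, and some nonempty subset of these $\gamma$ changes sums to zero modulo $\gamma$. This contradicts minimality, so $|F|<2d\Gamma$.

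Put $A=\Gamma^2$. Flipping $F$ changes the energy by at most $A$, leaving it equal to $E-n\gamma$ with $0\le n\le A+A'$. Only boundedly many of the moves found above overlap or are coupled to $F$. For large $N$, we can apply $n$ of the remaining ones. ∎

### 5.2 Comparison of neighbouring levels

**Lemma 4.** *There are constants $R,c_1,N_0$ such that, for $N\ge N_0$, integers $E-\Lambda<E'\le E\le0$, and every $k$ with $\Phi(k)=E$,*

$$\nu(k)\,g(E')\ \le\ N^{c_1}g(E)\sum_{\substack{\|k'-k\|_1\le R\\ \Phi(k')\le E'}}\nu(k'). \tag{13}$$

The proof uses zero-sum decompositions, as do proximity theorems for exact-weight problems [26]. Here the energy is quadratic, so the exchanged paths interact.

*Proof.* Assume that the left side is nonzero. Use $L=d$ unweighted slots. Call an admissible matching with occupation vector $k$ *standard* if it covers the first $k_v$ slots at each $v$. Each configuration has $k!:=\prod_vk_v!$ standard matchings.

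Take standard matchings $\mathcal M,\mathcal M'$ with occupation vectors $k,l$, where $\Phi(l)=E'$.

*Energy of a partial exchange.* Exchanging the $i$th path of $\mathcal M\triangle\mathcal M'$ replaces $(k,l)$ by $(k-z_i,l+z_i)$. Because the matchings are standard, every path end at $v$ contributes to $z_{i,v}$ with the sign of $k_v-l_v$. Thus $\|z_i\|_1=2$ and $\sum_iz_i=k-l$.

For a set $I$ of paths with complement $\bar I$, define

$$z_I=\sum_{i\in I}z_i,\qquad \ell(I)=\nabla\Phi\Big(\frac{k+l}2\Big)\cdot z_I,\qquad \kappa(I)=2\sum_vJ_v\,z_{I,v}\,z_{\bar I,v}\ge0 .$$

The quadratic part of $\Phi$ is $2\sum_vJ_vk_v^2$, so

$$\Phi(l+z_I)=E'+\ell(I)-\kappa(I),\qquad \Phi(k-z_I)=E-\ell(I)-\kappa(I). \tag{14}$$

The components of the gradient are $2J_v(k_v+l_v-d_v)-2h_v$. The numbers $\ell(\{i\})$ are therefore integers in $[-\Lambda,\Lambda]$, and their sum is $D=E-E'$.

*Blocks.* Append $-D$ to this list of integers. Order it so that all partial sums stay in $[-\Lambda,\Lambda]$, by taking an entry of the opposite sign whenever the current sum is nonzero.

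If there are more than $2\Lambda+1$ entries, two of the first $2\Lambda+2$ partial sums, including the empty sum, coincide. Remove the entries between them and repeat. This partitions the paths into blocks of size at most $2\Lambda+1$. One block $I_0$, possibly empty, has $\ell(I_0)=D$, and every other block has $\ell=0$.

For any union $I$ of blocks containing $I_0$, Eq. (14) becomes

$$\Phi(l+z_I)=E-\kappa(I),\qquad\Phi(k-z_I)=E'-\kappa(I). \tag{15}$$

*Choice of the exchange.* Join two blocks if they contain paths ending at a common vertex of $G$. This graph has degree at most $\Delta=2d(2\Lambda+1)$. Let $A$ be the constant of Lemma 3.

If the component of $I_0$ has at most $(\Delta+1)(A+1)$ blocks, take their union as $I$. Then $\kappa(I)=0$.

Otherwise, greedily choose $A$ further blocks in that component which, together with $I_0$, are pairwise nonadjacent. Let $I$ be the union of these $A+1$ blocks. Each of the $A$ blocks shares a vertex with a block outside $I$, and these vertices are distinct. Hence $\kappa(I)\ge A$.

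In both cases, the paths in $I$ have at most

$$R=2(2\Lambda+1)(\Delta+1)(A+1)$$

ends, and $\kappa(I)\le A':=2BdR$.

Exchange these paths, and let $\sigma',\tau'$ be the resulting configurations. Their occupation vectors are $k'=k-z_I$ and $l'=l+z_I$. By (15), $\Phi(k')\le E'$. Also, either $H(\tau')=E$ or Lemma 3 applies to $\tau'$. In both cases, a set $F$ of at most $R'$ flips turns $\tau'$ into a configuration $\tau''$ of energy $E$.

*Counting.* Fix these choices for each pair $(\mathcal M,\mathcal M')$, and give the pair weight $1/(k!\,l!)$. The total weight is $\nu(k)g(E')$. Associate with each pair the record

$$(\sigma',\tau'',F,U),$$

where $U$ is the set of end slots of the exchanged paths.

The record determines $\tau'$, hence $k'$, $l'$ and $l=l'+k'-k$. It also determines the slots covered after the exchange, which differ from the standard slots for $k$ and $l$ exactly on $U$. At most $k'!\,l'!$ exchanged pairs of matchings are therefore consistent with it. Each determines the original pair, by exchanging back the paths that end in $U$.

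At every vertex, $k'_v$ and $l'_v$ lie between $k_v$ and $l_v$ and have the same sum. Hence $k'!\,l'!\le k!\,l!$, and each record receives weight at most one.

There are at most $(N+1)^{R'}(2dN+1)^R$ choices of $(F,U)$ and $g(E)$ choices of $\tau''$. The choices of $\sigma'$ are counted by the sum in (13). ∎

### 5.3 The degeneracy estimator

We now prove Theorem 1. If $N<N_0$, enumerate all configurations. Otherwise, run the test of Sec. 3.3 and return zero if no temperature is accepted.

At a balanced $\beta$, Eq. (8) gives an integer $E'\in(E-\Lambda,E]$ with

$$p_\beta(E')\ge\frac1{3000\Lambda\sqrt N}.$$

The algorithm need not identify $E'$. Let $\mu(k)=\nu(k)e^{-\beta\Phi(k)}/Z(\beta)$ be the thermal distribution of occupation vectors, extended by zero. Since $\beta\ge0$,

$$\frac{\nu(k')}{g(E')}\le\frac{\mu(k')}{p_\beta(E')}\qquad\text{whenever }\Phi(k')\le E'. \tag{16}$$

Let $\mathcal B=\{z\in\mathbb Z^V:\|z\|_1\le R\}$, a set of polynomial size. Draw a vector from $\mu$ and add a uniformly random element of $\mathcal B$. The result has distribution

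$$\rho(k)=\frac1{|\mathcal B|}\sum_{z\in\mathcal B}\mu(k-z).$$

Combining (13) and (16) gives a constant $c_2$ such that

$$\nu(k)\le N^{c_2}g(E)\,\rho(k)\qquad\text{for every }k\text{ with }\Phi(k)=E. \tag{17}$$

For $k$ drawn from $\rho$, define

$$Y=\mathbf 1[\Phi(k)=E]\,\frac{\nu(k)}{\rho(k)} .$$

Since $\rho(k)>0$ whenever $\nu(k)>0$, Eq. (17) gives

$$\mathbb EY=g(E),\qquad0\le Y\le N^{c_2}g(E),\qquad\operatorname{Var}Y\le N^{c_2}g(E)^2 .$$

The mean of $n=O(N^{c_2}\varepsilon^{-2})$ samples thus has relative error at most $\varepsilon/3$ with probability at least $0.9$. If $g(E)=0$, every sample is zero.

Lemma 1 supplies the thermal samples with total variation error $1/(100n)$. It also evaluates every $Y$ to relative error $\varepsilon/3$, because $\rho(k)$ is a sum of polynomially many non-negative terms. With the subroutine failure probabilities made sufficiently small, the whole procedure succeeds with probability at least $3/4$. The median of $O(\log(1/\delta))$ runs gives the required estimate.

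To sample the level, take an estimate $\hat g$ within a factor two of $g(E)$. Draw $k$ from $\rho$ and accept it with probability $Y/(2N^{c_2}\hat g)$. Acceptance has probability at least $1/(4N^{c_2})$, and accepted vectors have distribution $\nu(k)/g(E)$. Finally, draw a uniform configuration with that occupation vector. Inverse-polynomial accuracy in Lemma 1 makes the total variation error at most $\varepsilon$. This proves Theorem 1.

### 5.4 Thermodynamic properties

Take $\varepsilon\le1/4$ and apply Theorem 1 to every $E\le0$. For $E>0$, estimate $g(E)/2^N$ to additive error $\varepsilon/K^3$ by the protocol at $\beta=0$, replacing negative estimates by zero. The total cost is polynomial.

Put $a_E=g(E)e^{-\beta E}$. The estimates of $a_E$ have relative error at most $\varepsilon$ for $E\le0$. Since $Z(\beta)\ge2^N$, the remaining errors satisfy

$$\sum_{E>0}|\hat a_E-a_E|\le\varepsilon K^{-2}e^{-\beta}Z(\beta). \tag{18}$$

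Hence $|\hat Z-Z|\le2\varepsilon Z$ for all $\beta\ge0$.

With $k_B=1$, the heat capacity is a sum of non-negative terms,

$$C(\beta)=\frac{\beta^2}{2Z^2}\sum_{E,E'}a_Ea_{E'}(E-E')^2 .$$

The relative errors change it by $O(\varepsilon)C$. By (18) and $|E-E'|\le2K$, the other errors contribute a further $O(\varepsilon\beta^2e^{-\beta})=O(\varepsilon)$. Therefore

$$|\hat C(\beta)-C(\beta)|=O(\varepsilon)\big(1+C(\beta)\big)\qquad\text{for all }\beta\ge0 .$$

## 6 Discussion

The known energy grid makes Fourier inversion exact, and the line-graph structure makes relative accuracy affordable. For the kagome model of Ref. [5], the shot count falls from exponential to nearly quadratic. The tolerance to systematic errors improves as well. A bias $b$ in each ancilla expectation value shifts (2) by at most $\sqrt2\,b$, so a bias of order $\varepsilon/\sqrt N$ is admissible.

We claim no quantum advantage. For a diagonal Hamiltonian, recording the energy of each sampled configuration is at least as accurate as the ancilla measurement, including at $\beta=0$. Moreover, zero-field toroidal kagome clusters can be solved exactly [4]. The advance over classical methods lies in nonzero fields and three-dimensional lattices. The general exponent $c_2$ is large and depends on $d$ and $B$, so Theorem 1 establishes polynomial complexity rather than a practical running time.

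Approximation cannot be replaced by exact counting without solving a #P-hard problem. For a cubic bipartite $G$ with $J_v=h_v=1$, the ground states have exactly one down spin at each vertex. They are the perfect matchings of $G$, which are #P-hard to count [27].

There is also an obstacle to extending Theorem 1 to the entire spectrum. Subdivide every edge of a bipartite graph without isolated vertices. Set $J_v=1$, with $h_v=-1$ and $+1$ on the two original sides and $h_v=0$ at the midpoints. The two spins on an original edge contribute $\sigma\sigma'+\sigma-\sigma'$, which equals $1$ except at $(\sigma,\sigma')=(-1,+1)$. The highest level avoids this pattern and has equal spins around each original vertex. Its states therefore correspond to the independent sets of the original graph. Even at degree six, approximating their number is as hard as the open problem of approximately counting independent sets in arbitrary bipartite graphs [28].

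Two natural extensions remain open here. One is a bound like (11) for uniform fields on periodic lattices, which would make the correction in Sec. 5.3 unnecessary. The other is the joint density of states in energy and magnetization, which would also cover incommensurate fields.
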